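\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bl}{{\boldsymbol l}}
\newcommand{\bnu}{{\boldsymbol \nu}}
\newcommand{\hY}{\widehat Y}
\newcommand{\hM}{\widehat M}
\DeclareMathOperator{\App}{App}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Resolution of the two Lagrangian fibrations]{Resolution of the two Lagrangian fibrations on the whole moduli space of rank two logarithmic connections over the projective line}
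\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34M55; Secondary 14D20, 14E05, 14L30}
\keywords{Garnier systems, logarithmic connection, apparent singularity, secant variety, Okamoto--Painlev\'e pair}

\begin{abstract}
Loray and Saito identified an open subset of the moduli space of rank $2$ logarithmic connections with $n$ poles on $\pp^1$ with the complement of the incidence variety in $\pp^{n-3}\times(\pp^{n-3})^*$. We extend this description to the whole moduli space, for all $n$ and all exponents. One blows up twice each of $(n-3)2^{n-2}$ explicit conormal varieties. The result, with its boundary removed, is the blow-up of the moduli space along its Harder--Narasimhan strata, and no exceptional divisor of this last blow-up can be avoided. We also obtain a smooth projective compactification with normal crossing boundary, which is the Okamoto--Painlev\'e pair when $n=4$.
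\end{abstract}

\maketitle

\section{Introduction}

In this paper, we extend the duality theorem of Loray and Saito \cite{LS} from generic connections to all stable connections. Let $X=\pp^1$ and let $D=t_1+\cdots+t_n$ be a reduced divisor, $n\ge4$. We put $N=n-3$ and choose a coordinate $z$ in which all $t_i$ are finite. Fix complex numbers $\bnu=(\nu_i^\pm)$ with $\sum_i(\nu_i^++\nu_i^-)=1$, and set
$$\kappa_i=\nu_i^+-\nu_i^-,\qquad \rho=-\sum_i\nu_i^- .$$
A parabolic connection $(E,\nabla,\bl)$ consists of a bundle $E$ of rank $2$ and degree $-1$, lines $l_i\subset E_{|t_i}$, and a connection $\nabla:E\to E\otimes\Omega^1_X(D)$ whose residue at $t_i$ acts by $\nu_i^+$ on $l_i$ and by $\nu_i^-$ on $E_{|t_i}/l_i$. As in \cite{LS}, we give all poles the same weight $w$, with $\frac1n<w<\frac1{n-2}$. The moduli space $M$ of stable parabolic connections is a smooth symplectic variety of dimension $2N$ \cite{IIS1}; it is the phase space of the Garnier system. If none of the sums $\sum_i\nu_i^{\pm}$ is an integer, every parabolic connection is stable.

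\subsection{The two fibrations}
Let $M^0\subset M$ be the open set where the parabolic bundle $(E,\bl)$ is itself stable. There $E=\cO_X\oplus\cO_X(-1)$ and no $l_i$ lies on $\cO_X$. Write $S_j$ for the space of polynomials of degree $\le j$. The apparent singular points of $\nabla$ with respect to $\cO_X$, and the class of $(E,\bl)$, define two maps
$$\App:M^0\dashrightarrow\pp_\ba:=\pp(S_N),\qquad \Bun:M^0\to\pp_\bb:=\pp(S_N^*).$$
The main result of \cite{LS} (Theorems 1.1 and 1.2) is that, for $\rho\ne0$, these are Lagrangian fibrations and $\App\times\Bun$ identifies $M^0$ with the complement of the incidence variety $\Sigma=\{\langle a,b\rangle=0\}$. The points of $\Sigma$ correspond to Higgs bundles. To include the case $\rho=0$, we introduce
\begin{equation}\label{eq:Y}
Y=\{(a,b,\lambda)\in S_N\times S_N^*\times\cc\ ;\ \langle a,b\rangle=\rho\lambda,\ b\ne0,\ (a,\lambda)\neq0\}/(\cc^*)^2,
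\end{equation}
where $(a,b,\lambda)\sim(\sigma a,\sigma'b,\sigma\sigma'\lambda)$. Then $\Sigma=\{\lambda=0\}$ and $M^0=Y\setminus\Sigma$ for all $\bnu$, while $Y=\pp_\ba\times\pp_\bb$ for $\rho\ne0$.

\subsection{The missing connections}
A \emph{type} is a pair $\alpha=(k,I)$, with $k\ge0$ and $I\subset\{1,\ldots,n\}$, such that
$$1\le c(\alpha):=2k+|I|\le N.$$
There are $(n-3)2^{n-2}$ types. Let $M_\alpha\subset M$ be the locus where $E$ has a subbundle of degree $k$ which passes through $l_i$ exactly for $i\in I$. These are the Harder--Narasimhan strata: $M_\alpha$ is smooth of codimension $c(\alpha)$, and $M\setminus M^0=\bigsqcup_\alpha M_\alpha$.

The problem is to recover these strata from $Y$. For $n=4$, eight blow-ups of $\pp^1\times\pp^1$ give the surface of Okamoto \cite{Ok,STT,IIS2}; see \cite[Remark 4.4]{LS}. For $n=5$, Loray and Saito \cite[Section 6]{LS} found sixteen special curves in $\Sigma$ and computed the limits of generic connections of two kinds. Matsubara \cite{Mb} extended this, for $n=5$ and generic exponents, to a description of the compactification by $\lambda$-connections in terms of blow-ups of $\pp^2\times(\pp^2)^*$. Another four-dimensional model is given in \cite{Ta}. We know of no such description for $n\ge6$. In other directions, $\App\times\Bun$ is birational in rank $2$ on curves of any genus \cite{FL,FLM,Ma1}, but not in rank $3$ in general \cite{Ma2}.

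\subsection{Results}
Let $\mathrm{ev}_x\in S_N^*$ be the evaluation at $x$; these forms describe a rational normal curve in $\pp_\bb$. For a type $\alpha=(k,I)$, let $\Gamma_\alpha^\circ\subset\Sigma$ be the set of points
\begin{equation}\label{eq:Gamma}
a=\gamma(z)\prod_{i\in I}(z-t_i)\prod_{j=1}^k(z-x_j)^2,\qquad
b=\sum_{i\in I}\xi_i\,\mathrm{ev}_{t_i}+\sum_{j=1}^k\eta_j\,\mathrm{ev}_{x_j},
\end{equation}
where $0\ne\gamma\in S_{N-c(\alpha)}$, $\xi_i,\eta_j\in\cc^*$, and the $x_j\in\cc\setminus D$ are distinct. Its closure $\Gamma_\alpha$ has dimension $N-1$. It is the conormal variety of the join of the points $\mathrm{ev}_{t_i}$, $i\in I$, with $k$ copies of the rational normal curve.

A tangent vector to $Y$ at the point \eqref{eq:Gamma} is represented by a triple $(\dot a,\dot b,\dot\lambda)$ with $\langle\dot a,b\rangle+\langle a,\dot b\rangle=\rho\dot\lambda$. We consider the following $c(\alpha)$ linear equations, where $i\in I$ in the first line and $1\le j\le k$ in the other two:
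\begin{gather}
\xi_i\,\dot a(t_i)=\kappa_i\dot\lambda,\label{eq:N1}\\
\eta_j\,\dot a(x_j)=\dot\lambda,\label{eq:N2}\\
\eta_j\,\dot a'(x_j)+2\Big\langle\frac a{z-x_j},\dot b\Big\rangle
=\dot\lambda\Big(\sum_{l\ne j}\frac2{x_j-x_l}+\sum_{i\in I}\frac{1+\kappa_i}{x_j-t_i}+\sum_{i\notin I}\frac{1-\kappa_i}{x_j-t_i}\Big).\label{eq:N3}
\end{gather}
We use the same letter for a divisor and its strict transforms.

\begin{theorem}\label{thm:main}
For every $n\ge4$ and every $\bnu$, there are smooth projective varieties $Z=Z_N\to\cdots\to Z_0=Y$ with the following properties.
\begin{enumerate}
\item The strict transforms in $Z_{c-1}$ of the $\Gamma_\alpha$ with $c(\alpha)=c$ are smooth and disjoint. Blow them up, and call $F_\alpha$ the exceptional divisors. The closure in $F_\alpha$ of the set of normal directions satisfying \eqref{eq:N1}--\eqref{eq:N3} is a projective subbundle of codimension $c$. The variety $Z_c$ is the blow-up of these subbundles; call $G_\alpha$ the new exceptional divisors.
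\item The divisor $\Sigma+\sum_\alpha(F_\alpha+G_\alpha)$ on $Z$ has simple normal crossings.
\item The isomorphism $Y\setminus\Sigma\simeq M^0$ extends to a projective morphism
$$Z\setminus\Big(\Sigma\cup\bigcup_\alpha F_\alpha\Big)\longrightarrow M .$$
This morphism is obtained by blowing up the strict transforms of the closures of the $M_\alpha$, in the order $c(\alpha)=N,N-1,\ldots,2$. Each centre is smooth, and $G_\alpha$ is mapped onto the closure of $M_\alpha$.
\end{enumerate}
\end{theorem}

The contraction in (3) extends over the boundary. This gives a model of $M$ itself.

\begin{theorem}\label{thm:pair}
The divisors $G_\alpha$ with $c(\alpha)=2,3,\ldots,N$ can be blown down successively, onto smooth centres. The result is a smooth projective variety $\hM$ such that
$$M=\hM\setminus\Big(\Sigma\cup\bigcup_\alpha F_\alpha\Big).$$
The boundary has simple normal crossings, and the $F_\alpha$ are disjoint. The symplectic form $\omega$ of $M$ satisfies
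$$\operatorname{div}(\omega^{N})=-(n-2)\Sigma-\sum_\alpha F_\alpha .$$
\end{theorem}

One might hope that $M$ itself is an open subset of a blow-up of $\pp_\ba\times\pp_\bb$, as it is for $n=4$. This fails for all $n\ge5$, and Theorem \ref{thm:main} is optimal in the following sense. For $\nabla\in M_\alpha$, the second fundamental form of the subbundle of degree $k$ defines a point $[\gamma]\in\pp(S_{N-c(\alpha)})$; see Section \ref{sec:def}. Let $\Gamma_{\alpha,\gamma}$ be the closure of the set of points \eqref{eq:Gamma} with this $\gamma$.

\begin{theorem}\label{thm:optimal}
Assume $\rho\ne0$. The closure of the graph of $\App\times\Bun$ in $M\times\pp_\ba\times\pp_\bb$ has fibre $\Gamma_{\alpha,\gamma}$ over $\nabla\in M_\alpha$. This fibre has dimension $c(\alpha)-1$. Moreover:
\begin{enumerate}
\item $\App$ is regular at $\nabla$ if and only if $k=0$, and $\Bun$ is regular at $\nabla$ if and only if $c(\alpha)=1$. Thus $\App\times\Bun$ is a morphism on $M$ only for $n=4$.
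\item If $M'\to M$ is proper and birational, $M'$ is normal, and $\App\times\Bun$ is regular on $M'$, then every $G_\alpha$ appears as a divisor on $M'$.
\end{enumerate}
\end{theorem}

The proofs use the $\cc^*$-action on the moduli space of $\lambda$-connections. The variety $Y$ is the first of a chain of quotients, and the compactification of Simpson \cite{Si} (see also \cite{Ha,Ar}) is the last. Several ideas come from earlier work. The description of the fixed points follows \cite{Hi,LSS}, and the comparison of adjacent quotients follows \cite{Th}. Towers of blow-ups between quotients of a $\cc^*$-action are studied in \cite{ORSW}. Secant varieties were used by Bertram \cite{Be} to resolve the map from extensions to stable bundles. Wilkin \cite{Wi} related them to flow lines of rank $2$ Higgs bundles and proved the Morse--Bott--Smale property; Lemma \ref{lem:transversal} is a version of this property for parabolic $\lambda$-connections.

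Sections \ref{sec:moduli} and \ref{sec:wall} are valid on a curve of any genus and for any generic weights admitting stable bundles. In that generality, Theorem \ref{thm:general} recovers the whole moduli space from the connections on stable bundles and resolves $\Bun$. We do not resolve $\App$ in positive genus. In Section \ref{sec:P1} we return to $\pp^1$, compute the centres and prove the three theorems. The last section details the cases $n=4$ and $n=5$.

\section{Moduli space of $\lambda$-connections}\label{sec:moduli}

\subsection{Definition of the moduli space}\label{sec:def}
Let now $X$ be a smooth projective curve of genus $g$, with $n\ge1$ and $N:=3g-3+n\ge1$. We write $\Omega=\Omega^1_X$ and $D_I=\sum_{i\in I}t_i$. Fix a line bundle $\Lambda$ of degree $d$ with a logarithmic connection $\nabla_\Lambda$ having residues $\nu_i^++\nu_i^-$. A \emph{$\lambda$-connection} on a parabolic bundle $(E,\bl)$ with determinant $\Lambda$ is a map $\nabla:E\to E\otimes\Omega(D)$ with $\nabla(fs)=\lambda s\otimes df+f\nabla s$. We require its trace to be $\lambda\nabla_\Lambda$, and its residues to act by $\lambda\nu_i^+$ on $l_i$ and by $\lambda\nu_i^-$ on $E_{|t_i}/l_i$. For $\lambda=0$ it is a Higgs field, and we write $\theta$ instead of $\nabla$.

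For a line subbundle $L\subset E$ of degree $k$, let $I=\{i\,;\,L_{|t_i}=l_i\}$ and put
\begin{equation}\label{eq:stab}
\Stab(L)=d-2k+\sum_{i\notin I}w_i-\sum_{i\in I}w_i,\qquad c(L)=2k+|I|-d+g-1 .
\end{equation}
The parabolic bundle is stable if $\Stab(L)>0$ for all $L$. The $\lambda$-connection is stable if this holds for all invariant $L$. We assume that the weights $w_i\in(0,1)$ are rational, that $\Stab$ never vanishes, and that the moduli space $V$ of stable parabolic bundles with determinant $\Lambda$ is non-empty. Then $V$ is a smooth irreducible projective variety of dimension $N$.

Set $K_L=\Hom(L,E/L)(-D_I)$, so that $\chi(K_L)=-c(L)$. A $\lambda$-connection induces the \emph{second fundamental form}
$$\gamma_L\in H^0(K_L\otimes\Omega(D)),\qquad \deg\big(K_L\otimes\Omega(D)\big)=N-c(L).$$
It is zero exactly when $L$ is invariant.

\begin{lemma}\label{lem:sub}
\begin{enumerate}
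\item Let $L\to E$ be a non-zero map from a line bundle of degree $k$, sending $L_{|t_i}$ into $l_i$ for $i\in I$. For the saturation of its image, $\Stab$ is at most, and $c$ is at least, the value given by \eqref{eq:stab} for $(k,I)$.
\item An unstable parabolic bundle has exactly one subbundle $L$ with $\Stab(L)<0$. It satisfies $H^0(K_L)=0$ and $h^1(K_L)=c(L)\ge1$. If the bundle carries a stable $\lambda$-connection, then $c(L)\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the map in (1) has $e$ zeros, saturation raises $k$ by $e$ and removes at most $e$ elements from $I$. This proves (1).

For distinct subbundles $L,L'$, the determinant of $L\oplus L'\to E$ vanishes on $D_{I\cap I'}$. Hence $d-k-k'\ge|I\cap I'|$, which gives $\Stab(L)+\Stab(L')\ge0$ and the uniqueness. Next, $\deg K_L\le\Stab(L)<0$, so $H^0(K_L)=0$ and $c(L)\ge g$. If $c(L)=0$, then $g=0$, and by Riemann--Roch every parabolic bundle of degree $d$ receives a map as in (1). This contradicts $V\neq\emptyset$. Finally, stability of $\nabla$ forces $\gamma_L\ne0$, whence $c(L)\le N$.
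\end{proof}

Stable logarithmic $\lambda$-connections preserving full flags, with $\lambda\in\cc$ variable, have a quasi-projective fine moduli space \cite{Al}. Our conditions on trace and residues define a closed subscheme $H$ of it. As in \cite{IIS1,In}, deformations relative to $\lambda:H\to\cc$ are controlled by the self-dual complex
\begin{equation}\label{eq:complex}
\End_0^{\rm par}(E)\xrightarrow{\ [\nabla,\,\cdot\,]\ }\End_0^{\rm nil}(E)\otimes\Omega(D).
\end{equation}
Here the two sheaves consist of trace-free endomorphisms which preserve, respectively kill, the $l_i$. Stability gives $\mathbb H^0=0$, hence $\mathbb H^2=0$. So $\lambda:H\to\cc$ is smooth of relative dimension $2N$. We put $M=\lambda^{-1}(1)$.

\subsection{The $\cc^*$-action}
The group $\cc^*$ acts on $H$ by $\tau\cdot(\nabla,\lambda)=(\tau\nabla,\tau\lambda)$. We use the theorem of Bia{\l}ynicki-Birula \cite{BB} in the following form. The fixed locus is smooth. The points whose limit for $\tau\to0$ (resp. $\tau\to\infty$) lies in a given component form a smooth locally closed subvariety. Locally over the component, it is equivariantly isomorphic to the positive (resp. negative) part of the normal bundle.

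Let $B_0=V$, embedded by $\nabla=0$. For $1\le j\le N$, let $B_j$ be the locus of Higgs bundles
\begin{equation}\label{eq:fixed}
E=L\oplus Q,\qquad \theta=\begin{pmatrix}0&0\\ \gamma&0\end{pmatrix},\qquad 0\ne\gamma\in H^0(K_L\otimes\Omega(D)),
\end{equation}
where each $l_i$ lies on $L$ or $Q$, $\Stab(L)<0$ and $c(L)=j$. They are stable, because $Q$ is the only invariant line subbundle and $\Stab(Q)=-\Stab(L)$. They are fixed by $\cc^*$. For given $(k,I)$, they are parametrized by the pairs $(L,[\gamma])$, hence by a finite cover of $\mathrm{Sym}^{N-j}X$. So the $B_j$ are closed and disjoint, and $(k,I)$ is locally constant on them. Let $H_j^+$ (resp. $H_j^-$) be the set of points having a limit in $B_j$ for $\tau\to0$ (resp. $\tau\to\infty$).

\begin{proposition}\label{prop:cells}
\begin{enumerate}
\item $H_0^+$ is the locus where $(E,\bl)$ is stable. For $j\geq1$, $H_j^+$ is the locus where the destabilizing subbundle has $c(L)=j$, and the limit is $(L\oplus E/L,\gamma_L)$. In particular, the fixed locus is $\bigsqcup_jB_j$.
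\item At a point of $B_j$, the weights of the tangent space of $H$ are $-1,0,1,2$, with multiplicities $j$, $N-j$, $N-j+1$, $j$.
\item $\bigcup_jH_j^-$ is the locus of nilpotent Higgs fields. The fibre $H_x^-$ of $H_j^-$ over the point $x$ given by \eqref{eq:fixed} consists of the parabolic extensions $0\to Q\to E\to L\to0$, parametrized by $H^1(K_L)$, with the Higgs field induced by $\gamma$.
\item $H^+_{\le j}=\bigcup_{i\le j}H_i^+$ is open and $H^-_{\le j}=\bigcup_{i\le j}H_i^-$ is closed.
\item The stabilizer of a non-fixed point is trivial or $\{\pm1\}$. For $j\ge1$, the locus $R_j\subset H_j^+$ fixed by $-1$ is closed in $H$ and smooth of dimension $N$. It meets $\bigcup_iH_i^-$ only along $B_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $(E,\bl)$ is stable, the limit is $\nabla=0$. Otherwise, write $\nabla$ in local frames adapted to $L$, and conjugate $\tau\nabla$ by a constant diagonal matrix so that the lower left entry stays equal to $\gamma_L$. The diagonal entries are multiplied by $\tau$, the upper right entry by $\tau^2$, and the parabolic extension class by $\tau$. This family extends to $\tau=0$ with the stated limit.

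(2) For $j=0$, all normal directions have weight $1$. At the point \eqref{eq:fixed}, put $K=K_L$. The complex \eqref{eq:complex} is the sum of
$$[K\to0],\quad[\cO_X\to K\otimes\Omega(D)],\quad[K^{-1}(-D)\to\Omega],\quad[0\to K^{-1}\otimes\Omega].$$
By the same conjugation, these have weights $-1,0,1,2$. The two middle maps are non-zero multiples of $\gamma$, with cokernels of length $N-j$. So the four spaces $\mathbb H^1$ have dimensions $j,N-j,N-j,j$. The function $\lambda$ adds one direction of weight $1$.

(3) The function $\lambda$, and the coefficients of $\det\theta$ on $\{\lambda=0\}$, have positive weights. They must vanish if the limit for $\tau\to\infty$ exists. Conversely, let $\theta\ne0$ be nilpotent with kernel $Q$, and put $L=E/Q$. Then $\Stab(Q)>0$, and $(E,\bl,\theta)$ is given by a pair $(\epsilon,\gamma)$ with $\epsilon\in H^1(K_L)$. Since $(\epsilon,\tau\gamma)\simeq(\tau^{-1}\epsilon,\gamma)$, the limit is \eqref{eq:fixed}.

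(4) By properness of the Quot scheme, a subbundle specializes to a map as in Lemma \ref{lem:sub}(1). Applied to $L$, this shows that the complement of $H^+_{\le j}$ is closed. A point of $H^-_{\le j}\setminus V$ is a non-zero Higgs field killing a subbundle $Q$ with $c(Q)\ge2g-2+n-j$, and conversely. The same argument applied to $Q$ shows that $H^-_{\le j}$ is closed.

(5) The stabilizers and the dimension of $R_j$ are given by (2) and the local structure of $H_j^+$. The fixed locus of $-1$ in $H$ is closed and smooth, and it is the disjoint union of $V$ and the $R_j$, all of pure dimension $N$. So each $R_j$ is a union of its connected components. At a point of $R_j$ we have $\lambda=0$, and an automorphism of $(E,\bl)$ conjugates $\theta$ to $-\theta$. Its square is scalar by stability. Its eigenbundles give a parabolic splitting $E=L\oplus Q$ with $L$ destabilizing, in which $\theta$ is off-diagonal, with entries $\gamma\ne0$ and $\beta$. This field is nilpotent only if $\beta=0$.
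\end{proof}

Thus $H_j^+$ has codimension $j$ and $H_j^-$ has dimension $N$. Since $d\lambda$ is non-zero of weight $1$ along $B_j$, the function $\lambda$ is non-constant on each component of $H_j^+$. The open set $H_0^+$ is the total space of a vector bundle $\mathcal E$ on $V$, with an exact sequence
\begin{equation}\label{eq:E}
0\to\Omega^1_V\to\mathcal E\xrightarrow{\ \lambda\ }\cO_V\to0 .
\end{equation}
It follows that $H$ and $\{\lambda=0\}$ are irreducible.

\subsection{Transversality of the cells}

\begin{lemma}\label{lem:transversal}
Let $x\in B_j$ and $y\in H_x^-\cap H_i^+$, with $y\ne x$. Then $i<j$ and
$$T_yH_x^-+T_yH_i^+=T_yH .$$
\end{lemma}

\begin{proof}
We may assume $i\ge1$. Write $y$ as an extension $0\to Q\to E\to L\to0$, and let $K=\Hom(L,Q)(-D_I)$ be the line bundle attached to $x$. Let $L'\subset E$ be the destabilizing subbundle, with invariants $(k',I')$. As $L'\ne Q$, the composition $\delta:L'\to L$ is non-zero. Consider
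\begin{equation}\label{eq:KK}
K\hookrightarrow\End_0^{\rm par}(E)\longrightarrow K_{L'} .
\end{equation}
This map of line bundles is non-zero. Its divisor is $2\operatorname{div}\delta+D_I-D_{I'}$, which is therefore effective, of degree $j-i$. If $i=j$, parity gives $I=I'$ and $\operatorname{div}\delta=0$. Then $L'$ splits the parabolic extension and $y=x$. Hence $i<j$.

Let $\pi:T_yH\to H^1(\End_0^{\rm par}(E))\to H^1(K_{L'})$ be the natural map. Varying the extension class shows that $\pi(T_yH_x^-)$ contains the image of $H^1(K)$ under \eqref{eq:KK}. The cokernel of \eqref{eq:KK} is torsion, so this image is the whole space $H^1(K_{L'})$, of dimension $i$.

It remains to see that $\ker\pi=T_yH_i^+$. Both have codimension $i$, so it suffices to show that $L'$ deforms along $H_i^+$, with the conditions $L'_{|t_s}=l_s$ for $s\in I'$. Over the component of $H_i^+$ containing $y$, consider the closed subscheme of the relative Quot scheme which parametrizes maps as in Lemma \ref{lem:sub}(1) for $(k',I')$. By that lemma, each fibre is one point, with tangent space $H^0(K_{L'})=0$. This scheme is thus proper, bijective and unramified over a smooth base, hence isomorphic to it.
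\end{proof}

\subsection{Deformations preserving the kernel}\label{sec:q}
Let $y\in H_j^-$, $j\geq1$, with kernel $Q$ and quotient $L$. Represent $v\in T_yH$ by a family $(E_\varepsilon,\nabla_\varepsilon)$ over $\cc[\varepsilon]/(\varepsilon^2)$; the parameter $\lambda$ is allowed to vary. On $X\setminus D$, lift a local generator $s$ of $Q$ to a section $s_\varepsilon$ of $E_\varepsilon$, and write
$$s_\varepsilon\wedge\nabla_\varepsilon s_\varepsilon=\varepsilon\, s\wedge\beta(s),\qquad\beta\in\Hom(Q,L)\otimes\Omega .$$
Since $\theta$ kills $Q$ and has image in $Q$, the form $\beta$ does not depend on $s$ or on the lift. We put $q(v)=\gamma\beta$. This is a quadratic differential on $X\setminus D$. It is linear in $v$, and $q(\tau\cdot v)=\tau^2q(v)$.

\begin{lemma}\label{lem:q}
Let $x\in B_j$. Let $(\zeta_-,\zeta_0,\zeta_1,\zeta_2)$ be \'etale coordinates on an invariant neighbourhood of $x$, grouped into tuples of weights $-1,0,1,2$. At each $y\in H_x^-$, we have $\ker q=\{d\zeta_2=0\}$.
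\end{lemma}

\begin{proof}
Let $p\in X\setminus D$ with $\gamma(p)\ne0$. Near $\{p\}\times H_x^-$, the Higgs field of the family $H_x^-$ has constant rank one, so its kernel is a subbundle. Hence $q(v)(p)$ is a continuous function on $TH_{|H_x^-}$.

If $d\zeta_2(v)=0$, the vector $\tau^{-1}(\tau\cdot v)$ converges in $TH$ as $\tau\to\infty$. The value of $q(\cdot)(p)$ on it is $\tau q(v)(p)$. Therefore $q(v)=0$.

At $x$, the restriction of $q$ to the weight $2$ space $H^0(K^{-1}\otimes\Omega)$ is $\beta\mapsto\gamma\beta$, which is injective. Evaluating at finitely many points $p$, we see that $q$ has rank at least $j$ near $x$ in $H_x^-$, and then on all of $H_x^-$ by equivariance. As $\{d\zeta_2=0\}$ has codimension $j$, the lemma follows.
\end{proof}

\section{Wall-crossing}\label{sec:wall}

\subsection{The chain of quotients}
For $0\le j\le N$, set
$$U_j=H^+_{\le j}\setminus H^-_{\le j},\qquad Y_j=U_j/\cc^* .$$
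The open set $U_j$ has no fixed point and is covered by invariant affine open sets \cite{Su}. So the geometric quotient $Y_j$ exists as a scheme of dimension $2N$; for the moment we do not claim that it is separated. We have $Y_0=\pp(\mathcal E)$, while $Y_N$ contains $M$ as the open set $\{\lambda\ne0\}$.

By Proposition \ref{prop:cells}(5), the singular locus of $Y_j$ is the disjoint union of the $(R_i\setminus B_i)/\cc^*$, $1\le i\le j$, with transversal singularity $\cc^{N+1}/\pm1$. Its blow-up $\hY_j$ is smooth, with disjoint exceptional divisors $F_1,\ldots,F_j$ (which may be disconnected). Together with the strict transform $\Sigma$ of $\{\lambda=0\}$, they have simple normal crossings. For $j\ge1$, define the closed subsets
$$C_j^-=(H_j^-\setminus B_j)/\cc^*\subset\hY_{j-1},\qquad
C_j^+=\text{strict transform of }(H_j^+\setminus B_j)/\cc^*\text{ in }\hY_j .$$
The first definition makes sense: $H_j^-\setminus B_j$ lies in $U_{j-1}$ by Lemma \ref{lem:transversal}, and it avoids the $R_i$. Thus $C_j^-$ is a $\pp^{j-1}$-bundle over $B_j$, contained in $\Sigma$ and disjoint from $F_1,\ldots,F_{j-1}$. By Lemma \ref{lem:q}, $\ker q$ defines a subbundle $\cN_j$ of corank $j$ in its normal bundle. This subbundle is nowhere tangent to $\Sigma$, since $\lambda$ can be taken as one of the coordinates $\zeta_1$.

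\subsection{Crossing one wall}
Let $C$ be a smooth subvariety of a smooth variety and $\cN$ a subbundle of its normal bundle. The \emph{double blow-up} of $(C,\cN)$ is obtained by blowing up $C$, and then $\pp(\cN)$ inside the exceptional divisor. In coordinates where $C=\{\zeta_1=\zeta_2=0\}$ and $\cN=\{d\zeta_2=0\}$, it is a toric modification of the $(\zeta_1,\zeta_2)$-space. In particular, it commutes with base change by any morphism from a smooth variety which is transversal to $C$.

\begin{proposition}\label{prop:wall}
The scheme $C_j^+$ is smooth over $B_j$ and has codimension $j$. The natural birational map identifies the double blow-up $T_j$ of $(C_j^-,\cN_j)$ in $\hY_{j-1}$ with the blow-up of $C_j^+$ in $\hY_j$. The second exceptional divisor $G_j$ is the inverse image of $C_j^+$, and
$$G_j=C_j^-\times_{B_j}C_j^+ .$$
The strict transforms in $T_j$ of $\Sigma,F_1,\ldots,F_{j-1}$ and of the first exceptional divisor are the pull-backs of $\Sigma,F_1,\ldots,F_{j-1}$ and $F_j$ from $\hY_j$.
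\end{proposition}

\begin{proof}
{\bf Step 1: reduction to a linear action.}
Put $W=H^+_{\le j}\setminus H^-_{\le j-1}$. Its fixed locus is $B_j$. By Proposition \ref{prop:cells}(4) and Lemma \ref{lem:transversal}, $H_j^+$ and $H_j^-$ are closed subsets of $W$, with complements $U_{j-1}$ and $U_j$.

Call an invariant open subset of $W$ saturated if it contains the limits in $W$ of all its points. Every $x\in B_j$ has a saturated affine neighbourhood. Indeed, take an invariant affine neighbourhood $O'$. The points of $O'\cap H_j^\pm$ whose limit is outside $O'$ form a closed invariant subset not containing $x$. Some invariant function vanishes on it but not at $x$, and we invert this function. These neighbourhoods cover $H_j^+\cup H_j^-$, and every invariant open set disjoint from $H_j^+\cup H_j^-$ is saturated. Intersections of saturated sets are saturated, so the affine quotients glue to a good quotient $W/\!/\cc^*$.

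Both $\hY_{j-1}$ and $\hY_j$ lie over $W/\!/\cc^*$, and they agree outside the image of $B_j$. All assertions are \'etale local on $W/\!/\cc^*$. By Luna's slice theorem \cite{Lu}, near $x$ the map $W\to W/\!/\cc^*$ is an \'etale base change of $T_xH\to T_xH/\!/\cc^*$, given by coordinates as in Lemma \ref{lem:q}. We take $\lambda$ among the $\zeta_1$. We may therefore assume that $W$ is this vector space, with
$$Y_{j-1}=\{\zeta_-\ne0\}/\cc^*,\qquad Y_j=\{(\zeta_1,\zeta_2)\ne0\}/\cc^* .$$
Then $C_j^-=\{\zeta_1=\zeta_2=0\}$, $\cN_j=\{d\zeta_2=0\}$, and $C_j^+$ is the strict transform of $\{\zeta_-=0\}$.

{\bf Step 2: comparison of fans.}
Up to the factor given by $\zeta_0$, all these varieties are toric. Let $A_-,A_1,A_2$ be the sets of lattice vectors attached to the coordinates $\zeta_-,\zeta_1,\zeta_2$, and write $[A]$ for the sum of a set $A$. The lattice is generated by these vectors, with the single relation $[A_-]=[A_1]+2[A_2]$. Put
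$$F=[A_1]+[A_2]=\tfrac12\big([A_-]+[A_1]\big),\qquad G=F+[A_2]=[A_-].$$
We describe a simplicial fan by listing the minimal sets of vectors which are not sets of rays of one of its cones. After the star subdivision of a cone $\sigma$ at a vector $v$, the new list consists of the minimal sets among $\sigma$, the old sets $A$, and the sets $v\cup(A\setminus\sigma)$.

The list of $Y_{j-1}$ consists of $A_-$ alone. The double blow-up subdivides $A_1\cup A_2$ at $F$, and then $F\cup A_2$ at $G$. This gives
\begin{equation}\label{eq:fan}
A_-,\qquad A_1\cup A_2,\qquad F\cup A_2,\qquad G\cup A_1 .
\end{equation}
The list of $Y_j$ consists of $A_1\cup A_2$ alone. Blowing up the singular locus subdivides $A_-\cup A_1$ at $F$, and gives $A_1\cup A_2$, $A_-\cup A_1$, $F\cup A_2$. Here $C_j^+$ is the orbit closure attached to $A_-$. Blowing it up subdivides $A_-$ at $G$, and we get \eqref{eq:fan} again. (For $j=1$, this last step only renames a ray.)

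So the two modifications agree. The divisor $G_j$ is a $\pp^{j-1}$-bundle over $C_j^+$, and the map $[\zeta_-]$ to $C_j^-$ is an isomorphism on its fibres; this gives the product formula. The remaining assertions hold because the rays of $\Sigma$ and $F_j$ do not belong to $A_-$, and because $R_i$ avoids $H_j^\pm$ for $i<j$.
\end{proof}

\subsection{Crossing all walls}
For $0\le i\le j\le N$, define
$$Z_{i,i}=\hY_i,\qquad Z_{i,j}=T_{i+1}\times_{\hY_{i+1}}T_{i+2}\times\cdots\times_{\hY_{j-1}}T_j\quad(i<j).$$
On $Z_{i,j}$, we denote by $\Sigma,F_1,\ldots,F_j$ the pull-backs from $\hY_j$, and by $G_e$ the pull-back from $T_e$, for $i<e\le j$. For $J\subset\{i+1,\ldots,j\}$, put $G_J=\bigcap_{e\in J}G_e$, with $G_\emptyset=Z_{i,j}$.

\begin{proposition}\label{prop:ladder}
\begin{enumerate}
\item $Z_{i,j}$ is smooth and irreducible, and $\Sigma+\sum F_e+\sum G_e$ is a divisor with simple normal crossings.
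\item If $j\in J$, the morphism $G_J\to C_j^+$ is smooth.
\item If $j<N$, each morphism $G_J\to\hY_j$ is transversal to every fibre of $C_{j+1}^-\to B_{j+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We fix $i$ and argue by induction on $j$. Assertions (1) and (2) hold for $j=i$. Assume that they hold up to $j$.

We first prove (3). Let $p\in Z_{i,j}$ lie over $C_{j+1}^-$. It suffices to treat the smallest stratum through $p$, so let $J=\{e\,;\,p\in G_e\}$. If $J=\emptyset$, then $Z_{i,j}\to\hY_j$ is a local isomorphism at $p$. Otherwise let $e=\max J$. The point $p$ lies on none of $F_1,\ldots,F_j$, because $C_{j+1}^-$ avoids them, and on none of $G_{e+1},\ldots,G_j$. Hence $Z_{i,j}\to Z_{i,e}$ is a local isomorphism at $p$. Moreover, near the images of $p$, both $\hY_e$ and $\hY_j$ are the free quotient of one and the same open subset of $H$. By (2) for $e$, the differential of $G_J\to\hY_j$ at $p$ has as image the tangent space of $H_e^+/\cc^*$. Lemma \ref{lem:transversal} now gives (3).

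By (3) and base change, $Z_{i,j+1}=Z_{i,j}\times_{\hY_j}T_{j+1}$ is the double blow-up of $Z_{i,j}$ along the inverse image of $(C_{j+1}^-,\cN_{j+1})$. This centre avoids the $F_e$. At each of its points, (3) shows that the pull-backs of $\zeta_1,\zeta_2$ and the equations of the $G_e$ through that point are part of a coordinate system. One of the $\zeta_1$ is an equation of $\Sigma$. The double blow-up is toric in these coordinates, which proves (1) for $j+1$.

Finally, for $J\subset\{i+1,\ldots,j\}$,
$$G_{J\cup\{j+1\}}=\big(G_J\times_{\hY_j}C_{j+1}^-\big)\times_{B_{j+1}}C_{j+1}^+ .$$
By (3), the first factor is smooth over $B_{j+1}$. This proves (2) for $j+1$.
\end{proof}

We put $Z_j=Z_{0,j}$, $Z=Z_N$ and $\hM=\hY_N$. We index the connected components of $B_1,\ldots,B_N$ by $\alpha$, with $c(\alpha)=j$ if $B_\alpha\subset B_j$. We write $H_\alpha^\pm$ for the corresponding components of $H_j^\pm$, and $M_\alpha=M\cap H_\alpha^+$.

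\begin{theorem}\label{thm:general}
Under the assumptions of Section \ref{sec:def}, in any genus, the following hold.
\begin{enumerate}
\item $Z_j\to Z_{j-1}$ is a double blow-up. The connected components of its first centre are the closures in $Z_{j-1}$ of the non-empty sets $(H_\alpha^-\cap H_0^+)/\cc^*$ with $c(\alpha)=j$. Over these sets, $Z_{j-1}\to Y_0$ is an isomorphism and the second centre is given by $\ker q$.
\item $Z\to\hM$ is the successive blow-up of the strict transforms of the closures of the $M_\alpha$, for $c(\alpha)=N,\ldots,1$. The centres are smooth, and the divisor over $M_\alpha$ is the second exceptional divisor $G_\alpha$ of (1).
\item $\hM$ is a smooth projective variety, and $\hM\setminus M=\Sigma\cup\bigcup_jF_j$. The symplectic form $\omega$ of $M$ satisfies $\operatorname{div}(\omega^N)=-(N+1)\Sigma-\sum_jF_j$.
\item Let $y\in M_\alpha$ have limit $x\in B_\alpha$. The image in $Y_0$ of the fibre of $Z\to\hM$ over $y$ is the closure of $(H_x^-\cap H_0^+)/\cc^*$. It is irreducible of dimension $c(\alpha)-1$.
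\end{enumerate}
\end{theorem}

\begin{proof}
(1) The centre is the inverse image of $C_j^-$. It is smooth, avoids the $F_e$ and is transversal to the $G_e$. So its part outside these divisors is dense in it. This part is $(H_j^-\cap H_0^+)/\cc^*$, as the orbits in question lie in $U_0\cap\cdots\cap U_{j-1}$. Every component of $C_j^-$ has non-empty inverse image, because $Z_{j-1}\to\hY_{j-1}$ is surjective.

(2) The morphism $Z_{j-1,N}\to Z_{j,N}$ is the base change of $T_j\to\hY_j$. Let $S\subset Z_{j,N}$ be the scheme-theoretic inverse image of $C_j^+$. Then $G_j\subset Z_{j-1,N}$ is a $\pp^{j-1}$-bundle over $S$, and it is a smooth divisor by Proposition \ref{prop:ladder}(1). Hence $S$ is smooth of codimension $j$. In other words, $Z_{j,N}\to\hY_j$ is transversal to $C_j^+$, and $Z_{j-1,N}$ is the blow-up of $S$. By normal crossings, no component of $S$ lies in $\Sigma$, in an $F_e$, or in a $G_e$ with $e>j$. So $S$ is the closure of $M\cap H_j^+$.

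(3) By (1), $Z$ is projective. The maps from $Z$ to $\hM$ and to $Y_N$ are proper and surjective, so these two schemes are separated and complete. To see that $\hM$ is projective, it suffices to treat $Y_N$ (compare \cite{dC}).

Take an ample linearized line bundle $\mathcal A$ on $H$. After passing to a power, it is very ample and descends to $Y_N$. The character $\tau^2$ defines a line bundle $\mathcal L$ on $Y_N$, with a section $\lambda^2$ vanishing exactly on $Y_N\setminus M$. On this boundary, $\det\theta$ defines a morphism to $\pp H^0(\Omega^{\otimes2}(D))$, and $\mathcal L$ is the pull-back of $\cO(1)$. Each fibre is the quotient by $\pm1$ of a closed subvariety $\{\lambda=0,\ \det\theta=\text{const}\}$ of $H$, so $\mathcal A$ is ample on it. For large $\ell$, the bundle $\mathcal A\otimes\mathcal L^\ell$ is therefore ample on the boundary, and its sections embed $M$. On any subvariety of positive dimension meeting $M$, it has a non-zero section which vanishes somewhere. By induction on the dimension, its degree on every subvariety is positive. It is ample by the Nakai--Moishezon criterion.

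By \eqref{eq:E}, $K_{Y_0}=-(N+1)\Sigma$. The form $\omega^N$ has no zero or pole on $Y_0\setminus\Sigma$, and no non-zero multiple of $\Sigma$ is principal. So its divisor on $Y_0$ is $-(N+1)\Sigma$. A first centre has codimension $N+1$, and its generic points lie on $\Sigma$ and on no earlier exceptional divisor. The order of $\omega^N$ along $F_j$ is thus $N-(N+1)=-1$. There is no zero or pole on $M$, which gives the formula.

(4) Let $j=c(\alpha)$ and $\Phi=(H_x^-\setminus\{x\})/\cc^*\simeq\pp^{j-1}$. The orbit of $y$ lies in $U_j\cap\cdots\cap U_N$, and the fibre of $T_j\to\hY_j$ over it is $\Phi$. So the fibre of $Z$ over $y$ is $Z_{j-1}\times_{\hY_{j-1}}\Phi$. It is non-empty. By Proposition \ref{prop:ladder}(3), it is smooth and transversal to the $G_e$, $e<j$, and it avoids the $F_e$. As in (1), the open subset $(H_x^-\cap H_0^+)/\cc^*$ of $\Phi$ is dense in it.
\end{proof}

\section{The two Lagrangian fibrations}\label{sec:P1}

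We return to the setting of the introduction, with $w$ rational. Then $c(L)=2k+|I|$ and $\Stab(L)=-1-2k+w(n-2|I|)$. This number is never zero. It is negative exactly when $k\ge0$ and $(k,I)\ne(0,\emptyset)$, or when $k=-1$ and $|I|=n$. In the last case $c(L)=N+1$, which is excluded on $H$ by Lemma \ref{lem:sub}. So the components $B_\alpha\simeq\pp(S_{N-c(\alpha)})$ are indexed by the types of the introduction. Counting according to $i=n-|I|$, their number is
$$\sum_{i=1}^n\binom ni\Big\lfloor\frac{i-1}2\Big\rfloor-1=(n-3)2^{n-2}.$$

\subsection{The main chart}
We first rederive the theorem of \cite{LS} in the coordinates we need. Put $P=\prod_i(z-t_i)$. On $H_0^+$ we have $E=\cO_X\oplus\cO_X(-1)$, with frame $(e_1,e_2)$ on $\cc$ and $(e_1,e_2/z)$ at infinity. Let $l_i$ be spanned by $u_ie_1+e_2$. A $\lambda$-connection has the form
\begin{equation}\label{eq:matrix}
\nabla=\lambda d+\sum_iA_i\frac{dz}{z-t_i},\qquad
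A_i=\lambda\nu_i^-\,\mathrm{Id}+\begin{pmatrix}u_i\\1\end{pmatrix}\begin{pmatrix}p_i&\lambda\kappa_i-p_iu_i\end{pmatrix}.
\end{equation}
It is regular at infinity if and only if $\sum p_i=\sum p_it_i=0$ and $\sum p_iu_i=\rho\lambda$. The first two conditions say that the lower left entry is $a\,dz/P$ with $a\in S_N$; thus $p_i=a(t_i)/P'(t_i)$. Define $b\in S_N^*$ by
\begin{equation}\label{eq:b}
\langle\varphi,b\rangle=\sum_i\frac{u_i\,\varphi(t_i)}{P'(t_i)} .
\end{equation}
The third condition becomes $\langle a,b\rangle=\rho\lambda$.

The map $u\mapsto b$ is onto, and its kernel consists of the values of the polynomials of degree $\le1$. So $(E,\bl)$ is stable exactly when $b\ne0$. Automorphisms of $E$ translate $u$ by this kernel and rescale $(a,u)$ to $(\sigma^{-1}a,\sigma u)$. Therefore $Y_0$ is the variety $Y$ of \eqref{eq:Y}. By definition $\App=[a]$. The polynomials $a$ of the Higgs fields on $(E,\bl)$ form the hyperplane $b^\perp$, so $[b]$ is the map $\Bun$ as normalized in \cite[Corollary 4.5]{LS}.

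\subsection{The first centres}

\begin{proposition}\label{prop:first}
The set $\Gamma_\alpha^\circ$ is contained and dense in $(H_\alpha^-\cap H_0^+)/\cc^*$. Its points with given $[\gamma]=x\in B_\alpha$ are contained and dense in $(H_x^-\cap H_0^+)/\cc^*$, and they are determined by $[b]$.
\end{proposition}

\begin{proof}
Take $(a,b)$ as in \eqref{eq:Gamma}, put $\xi_i=0$ for $i\notin I$, and define
\begin{equation}\label{eq:r}
r(z)=\sum_{j=1}^k\frac{r_j}{z-x_j},\qquad r_j=-\eta_jP(x_j),\qquad u_i=r(t_i)+\xi_iP'(t_i).
\end{equation}
The residue theorem for $\varphi r\,dz/P$ shows that \eqref{eq:b} gives back $b$. The matrix
$$\frac aP\begin{pmatrix}r&-r^2\\1&-r\end{pmatrix}$$
vanishes at infinity and is regular at the $x_j$ and at the $t_i$, $i\in I$. At the other $t_i$, its residue is the matrix $A_i$ of \eqref{eq:matrix} with $\lambda=0$. It is therefore the matrix of the Higgs field $(a,u,0)$.

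This field is nilpotent. With $f=\prod_j(z-x_j)$, its kernel $Q$ is generated by $f(re_1+e_2)$. This section has no zero on $\cc$ and has a pole of order $k+1$ at infinity. So $\deg E/Q=k$. Moreover $Q_{|t_i}=l_i$ exactly for $i\notin I$, and the induced map $E/Q\to Q\otimes\Omega(D-D_I)$ is $\gamma$. This proves the two inclusions.

Two expressions of $b$ as in \eqref{eq:Gamma} involve at most $2k+|I|\le N$ points in all, and the evaluations at these points are independent on $S_N$. So $b$ determines the $\xi_i$ and, up to order, the pairs $(x_j,\eta_j)$. Hence the points with given $[\gamma]$ form a set of dimension $c(\alpha)-1$, and $\dim\Gamma_\alpha^\circ=N-1$. These are the dimensions of the irreducible varieties containing them.
\end{proof}

\subsection{The second centres}

\begin{proposition}\label{prop:second}
At a point of $\Gamma_\alpha^\circ$, the condition $q(v)=0$ is equivalent to \eqref{eq:N1}--\eqref{eq:N3}.
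\end{proposition}

\begin{proof}
Keep the notation \eqref{eq:r}, and deform $(a,u,0)$ to
$$a_\varepsilon=a+\varepsilon\dot a,\qquad u_\varepsilon=u+\varepsilon\dot u,\qquad\lambda=\varepsilon\dot\lambda,\qquad\varepsilon^2=0 .$$
Now $p_i=a_\varepsilon(t_i)/P'(t_i)$. In Section \ref{sec:q} we may use the constant lift $s_\varepsilon=re_1+e_2$ away from the $x_j$. By \eqref{eq:matrix}, $q(v)=0$ if and only if the rational function
$$R=-\lambda r'+\sum_i\frac{(r-u_{\varepsilon,i})\big(p_i(r-u_{\varepsilon,i})+\lambda\kappa_i\big)}{z-t_i}$$
is zero. As $R$ vanishes at infinity, this means that it has no pole.

{\bf The poles $t_i$.} For $i\notin I$, both factors of the residue are multiples of $\varepsilon$, so the residue is zero. For $i\in I$, the first factor is invertible and the second is $\varepsilon(\kappa_i\dot\lambda-\xi_i\dot a(t_i))$. This gives \eqref{eq:N1}.

{\bf The double poles $x_j$.} Put $W=\sum_ip_iu_{\varepsilon,i}/(z-t_i)$. Up to a function regular at $x_j$,
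$$R=-\lambda r'+r^2\frac{a_\varepsilon}P-2rW+\lambda r\sum_i\frac{\kappa_i}{z-t_i}.$$
The coefficient of $(z-x_j)^{-2}$ is $r_j(\lambda-\eta_ja_\varepsilon(x_j))$. This gives \eqref{eq:N2}.

{\bf The residues at $x_j$.} Assume \eqref{eq:N1} and \eqref{eq:N2}, and let $r_j^0$ be the constant term of $r$ at $x_j$. The residue of $R$, divided by $r_j$, is
\begin{equation}\label{eq:res}
r_j\Big(\frac{a_\varepsilon}P\Big)'(x_j)+2r_j^0\frac{a_\varepsilon(x_j)}{P(x_j)}-2W(x_j)+\lambda\sum_i\frac{\kappa_i}{x_j-t_i}.
\end{equation}
Insert $u_{\varepsilon,i}=r(t_i)+\xi_iP'(t_i)+\varepsilon\dot u_i$ into $W$, and expand $a_\varepsilon r/P$ in partial fractions. Using \eqref{eq:N1} and \eqref{eq:N2}, we find
$$W=\frac{a_\varepsilon r}P+\sum_l\frac\lambda{z-x_l}+\sum_{i\in I}\frac{\lambda\kappa_i}{z-t_i}+\varepsilon\sum_i\frac{a(t_i)\dot u_i}{P'(t_i)(z-t_i)} .$$
Taking the constant term at $x_j$ gives
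\begin{multline*}
W(x_j)=r_j\Big(\frac{a_\varepsilon}P\Big)'(x_j)+r_j^0\frac{a_\varepsilon(x_j)}{P(x_j)}
+\sum_{l\ne j}\frac\lambda{x_j-x_l}\\
+\sum_{i\in I}\frac{\lambda\kappa_i}{x_j-t_i}-\varepsilon\Big\langle\frac a{z-x_j},\dot b\Big\rangle .
\end{multline*}
Also, by \eqref{eq:N2},
$$-r_j\Big(\frac{a_\varepsilon}P\Big)'(x_j)=\varepsilon\eta_j\dot a'(x_j)-\sum_i\frac\lambda{x_j-t_i}.$$
When we substitute into \eqref{eq:res}, the terms in $r_j^0$ cancel. What remains is $\varepsilon$ times the difference of the two sides of \eqref{eq:N3}.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:pair}]
We apply Theorem \ref{thm:general}, with $Y_0=Y$. Its first part and Propositions \ref{prop:first} and \ref{prop:second} give Theorem \ref{thm:main}(1). Part (2) is Proposition \ref{prop:ladder}(1). The divisors $\Sigma$ and $F_\alpha$ of $Z$ are pull-backs from $\hM$, so their complement is the inverse image of $M$. Part (3) now follows from Theorem \ref{thm:general}(2), since the centres with $c(\alpha)=1$ are divisors. Theorem \ref{thm:pair} follows from Theorem \ref{thm:general}(2) and (3) and the construction of $\hY_N$.
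\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
By properness, the closure of the graph is the image of $Z\times_{\hM}M$ in $M\times Y$. Its fibres are given by Theorem \ref{thm:general}(4) and Proposition \ref{prop:first}. The projection of $\Gamma_{\alpha,\gamma}$ to $\pp_\ba$ has dimension $k$, and its projection to $\pp_\bb$ has dimension $c(\alpha)-1$. By Zariski's main theorem, a rational map from $M$ to a projective variety is regular at a point exactly when the total transform of that point is finite. This proves (1).

The image of $G_\alpha$ in the graph contains the part of the graph lying over a dense open subset of $M_\alpha$. Its dimension is thus $(2N-c(\alpha))+(c(\alpha)-1)=2N-1$. Any $M'$ as in (2) maps properly and birationally onto the graph. So the centre on $M'$ of the valuation defined by $G_\alpha$ has dimension $2N-1$ as well.
\end{proof}

\section{The cases $n=4$ and $n=5$}

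We assume $\rho\ne0$.

\subsection{Case $n=4$}
Write $a=z-q$ and $b=\mathrm{ev}_\mu$. Then $\Sigma$ is the diagonal $\{q=\mu\}$ of $\pp^1\times\pp^1$. There are four types $(0,\{i\})$, and the first centres are the points $(t_i,t_i)$. By \eqref{eq:N1}, the second centres are the directions
$$(\rho-\kappa_i)\dot q+\kappa_i\dot\mu=0 .$$
Nothing is contracted, so $Z=\hM$. The five boundary curves have self-intersection $-2$, and $-K_{\hM}=2\Sigma+\sum_\alpha F_\alpha$. This is the Okamoto--Painlev\'e pair of type $D_4^{(1)}$.

\subsection{Case $n=5$}
The sixteen varieties $\Gamma_\alpha$ are the curves called $\Gamma_i$, $\Gamma_{i,j}$ and $\Gamma$ in \cite[Section 6.2]{LS}. Their types are $(0,\{i\})$, $(0,\{i,j\})$ and $(1,\emptyset)$. We first blow up twice the five lines $\Gamma_i$. Equation \eqref{eq:N1} is the one found in \cite[Section 6.3]{LS}, where $\rho$ is taken with the opposite sign. We then blow up twice the other eleven curves.

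The eleven corresponding strata $M_\alpha$ are disjoint affine planes in the fourfold $M$, and $Z\to\hM$ is the blow-up of their closures. In particular, the last exceptional divisor over $\Gamma$ is a $\pp^1$-bundle over the closure of the locus of connections on $\cO_X(1)\oplus\cO_X(-2)$. It must be contracted in order to obtain $M$, and so must the ten divisors over the $\Gamma_{i,j}$.

\begin{thebibliography}{ORSW}

\bibitem[Al]{Al} D. Alfaya, \emph{Moduli space of parabolic $\Lambda$-modules over a curve}, arXiv:1710.02080.

\bibitem[Ar]{Ar} D. Arinkin, \emph{Orthogonality of natural sheaves on moduli stacks of $SL(2)$-bundles with connections on $\pp^1$ minus $4$ points}, Selecta Math. 7 (2001).

\bibitem[Be]{Be} A. Bertram, \emph{Moduli of rank-$2$ vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. 35 (1992).

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

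\bibitem[dC]{dC} M. A. de Cataldo, \emph{Projective compactification of Dolbeault moduli spaces}, Int. Math. Res. Not. (2021).

\bibitem[FL]{FL} T. Fassarella and F. Loray, \emph{Flat parabolic vector bundles on elliptic curves}, arXiv:1707.00820.

\bibitem[FLM]{FLM} T. Fassarella, F. Loray and A. Muniz, \emph{On the moduli of logarithmic connections on elliptic curves}, Math. Z. 301 (2022).

\bibitem[Ha]{Ha} T. Hausel, \emph{Compactification of moduli of Higgs bundles}, J. Reine Angew. Math. 503 (1998).

\bibitem[Hi]{Hi} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).

\bibitem[In]{In} M. Inaba, \emph{Moduli of parabolic connections on a curve and the Riemann--Hilbert correspondence}, J. Algebraic Geom. 22 (2013).

\bibitem[IIS1]{IIS1} M. Inaba, K. Iwasaki and M.-H. Saito, \emph{Moduli of stable parabolic connections, Riemann--Hilbert correspondence and geometry of Painlev\'e equation of type VI, Part I}, Publ. RIMS 42 (2006).

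\bibitem[IIS2]{IIS2} M. Inaba, K. Iwasaki and M.-H. Saito, \emph{Moduli of stable parabolic connections, Riemann--Hilbert correspondence and geometry of Painlev\'e equation of type VI, Part II}, Adv. Stud. Pure Math. 45 (2006).

\bibitem[LS]{LS} F. Loray and M.-H. Saito, \emph{Lagrangian fibrations in duality on moduli space of rank two logarithmic connections over the projective line}, arXiv:1302.4113; Int. Math. Res. Not. (2015).

\bibitem[LSS]{LSS} F. Loray, M.-H. Saito and C. Simpson, \emph{Foliations on the moduli space of rank two connections on the projective line minus four points}, arXiv:1012.3612.

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem[Mb]{Mb} Y. Matsubara, \emph{Cohomology of vector bundles on the moduli space of parabolic connections on $\pp^1$ minus $5$ points}, arXiv:2510.12578.

\bibitem[Ma1]{Ma1} T. Matsumoto, \emph{Birational description of moduli spaces of rank $2$ logarithmic connections}, arXiv:2105.06892.

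\bibitem[Ma2]{Ma2} T. Matsumoto, \emph{Moduli space of rank three logarithmic connections on the projective line with three poles}, Ann. Fac. Sci. Toulouse 34 (2025), 657--730.

\bibitem[ORSW]{ORSW} G. Occhetta, E. A. Romano, L. E. Sol\'a Conde and J. A. Wi\'sniewski, \emph{Chow quotients of $\cc^*$-actions}, arXiv:2310.18623.

\bibitem[Ok]{Ok} K. Okamoto, \emph{Sur les feuilletages associ\'es aux \'equations du second ordre \`a points critiques fixes de P. Painlev\'e}, Japan. J. Math. 5 (1979).

\bibitem[STT]{STT} M.-H. Saito, T. Takebe and H. Terajima, \emph{Deformation of Okamoto--Painlev\'e pairs and Painlev\'e equations}, arXiv:math/0006026.

\bibitem[Si]{Si} C. Simpson, \emph{The Hodge filtration on nonabelian cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997).

\bibitem[Su]{Su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974).

\bibitem[Ta]{Ta} T. Takenawa, \emph{Space of initial conditions for the four-dimensional Garnier system revisited}, arXiv:2404.00993.

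\bibitem[Th]{Th} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).

\bibitem[Wi]{Wi} G. Wilkin, \emph{Flow lines on the moduli space of rank $2$ twisted Higgs bundles}, arXiv:2408.13098.

\end{thebibliography}

\end{document}
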